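\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\SP}{\mathcal{S}'(\mathbb{R}^d)/\mathcal{P}(\mathbb{R}^d)}
\newcommand{\TL}{\dot{\mathbf{F}}^{\alpha}_{p,q}}
\newcommand{\DS}[1]{\varphi^{\ast\ast}_{#1,\beta}}

\title[Maximal characterizations without maximal inequalities]
{Maximal characterizations of anisotropic Triebel-Lizorkin spaces without maximal inequalities}
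\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short, self-contained proof of the theorem of Koppensteiner, van Velthoven and Voigtlaender that describes anisotropic Triebel-Lizorkin spaces by continuous and discrete Peetre-type maximal functions. All parameters $p \in (0,\infty)$, $q \in (0,\infty]$, $\alpha \in \R$ and $\beta > \max\{1/p,1/q\}$ are covered. The Fefferman-Stein inequality is replaced by an estimate for averages, which is proved by a telescoping sum and needs no Hardy-Littlewood theorem, covering lemma or interpolation. The continuous and discrete statements follow together from one pointwise bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $A \in \mathrm{GL}(d,\R)$ be \emph{expansive}, meaning that its spectrum lies outside the closed unit disc, and put $b := |\det A|$. Fix $\varphi \in \SC(\R^d)$ such that
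\begin{equation}\label{eq:support1}
  \supp \widehat{\varphi} \text{ is a compact subset of } \R^d \setminus \{0\}
\end{equation}
and
\begin{equation}\label{eq:support2}
  \sup_{j \in \Z} |\widehat{\varphi}((A^*)^j \xi)| > 0, \quad \xi \in \R^d \setminus \{0\},
\end{equation}
and write $\varphi_j := b^j \varphi(A^j \cdot)$. For $p \in (0,\infty)$, $q \in (0,\infty]$ and $\alpha \in \R$, the \emph{anisotropic Triebel-Lizorkin space} $\TL$ of Bownik and Ho \cite{BH} consists of those $f \in \SP$ for which
\[
  \| f \|_{\TL} := \bigg\| \bigg( \sum_{j \in \Z} \big( b^{\alpha j} |f \ast \varphi_j| \big)^q \bigg)^{1/q} \bigg\|_{L^p}
\]
is finite. Here and below, $q = \infty$ is interpreted as a supremum.

The aim of this note is to give an elementary proof of the maximal characterization of $\TL$ due to Koppensteiner, van Velthoven and Voigtlaender \cite{KVV1}. That characterization is the basis of the coorbit and molecular descriptions of $\TL$ in \cite{KVV1}; these applications are not revisited here.

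\subsection{Maximal characterizations}

Suppose that $A$ is also \emph{exponential}, that is, $A = \exp(B)$ with $B$ a real matrix. Then $A^s := \exp(sB)$ and $\varphi_s := b^s \varphi(A^s \cdot)$ make sense for $s \in \R$. With $\rho_A$ the homogeneous quasi-norm recalled in Section~\ref{sec:expansive} and $\beta > 0$, the \emph{Peetre-type maximal function} is
\[
  \DS{s} f(x) := \sup_{z \in \R^d} \frac{|f \ast \varphi_s(x+z)|}{(1 + \rho_A(A^s z))^{\beta}}, \quad x \in \R^d .
\]
The result to be proved is \cite[Theorems~1.1 and 3.5]{KVV1}.

\begin{theorem}\label{thm:intro}
Let $A$ be expansive and exponential, and let $\varphi \in \SC(\R^d)$ satisfy \eqref{eq:support1} and \eqref{eq:support2}. If $p \in (0,\infty)$, $q \in (0,\infty]$, $\alpha \in \R$ and $\beta > \max\{1/p,1/q\}$, then
\[
  \| f \|_{\TL}
  \asymp \bigg\| \bigg( \int_{\R} \big( b^{\alpha s} \DS{s} f \big)^q \, ds \bigg)^{1/q} \bigg\|_{L^p}
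  \asymp \bigg\| \bigg( \sum_{j \in \Z} \big( b^{\alpha j} \DS{j} f \big)^q \bigg)^{1/q} \bigg\|_{L^p}
\]
for every $f \in \SP$.
\end{theorem}

For isotropic dilations, results of this kind go back to Peetre \cite{Peetre} and Triebel \cite{Triebel88}; see Ullrich \cite{Ullrich} for a detailed account. The proof of Theorem~\ref{thm:intro} in \cite{KVV1} consists of three separate comparisons. Two of them use a Calder\'on formula to pass between discrete and continuous scales. The third invokes the anisotropic Peetre inequality \cite[Lemma~3.4]{BH} and the Fefferman-Stein inequality \cite{FS} on spaces of homogeneous type. A second route, taken in \cite{Ullrich, HRRV} and for $p = \infty$ in \cite{KVV2}, replaces Peetre's inequality by a sub-mean-value estimate of Str\"omberg-Torchinsky type \cite{ST}. For $p < \infty$ it still relies on the Fefferman-Stein inequality, and for small exponents it needs an additional argument because the maximal function may be infinite.

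\subsection{Method of proof}

The proof below uses none of these results. Apart from standard facts on $L^p$ spaces and the Fourier transform, its only input is the ellipsoid that defines $\rho_A$. It rests on two estimates.

The first (Lemma~\ref{lem:averages}) is a vector-valued inequality in which the $j$-th function is averaged at the $j$-th scale only. Such an inequality is all that the theorem requires. It follows from a telescoping sum, which shows that the best constant $C$ for finite sequences in $L^p(\ell^1)$ satisfies $C^p \lesssim C^{p-1}$.

The second (Proposition~\ref{prop:pointwise}) bounds $\DS{s} f$ pointwise in terms of $f \ast \varphi_{t+\ell}$, $|\ell| \leq N$, where $t$ may be chosen \emph{freely} near $s$. Averaging in $t$ with respect to Lebesgue or counting measure then gives all parts of Theorem~\ref{thm:intro} at once. The only absorption argument in this estimate concerns the $L^1$-norm of a Schwartz function, so finiteness is not an issue.

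Several of the ideas have earlier sources. Diening, H\"ast\"o and Roudenko \cite[Theorem~3.2]{DHR} already used a convolution inequality like Corollary~\ref{cor:kernel} as a substitute for the Fefferman-Stein inequality, in the setting of variable exponents. Lemma~\ref{lem:averages} is an analogue of Stein's inequality for conditional expectations \cite{Stein}, and as a statement it is a known consequence of the Fefferman-Stein inequality. Its proof combines the telescoping argument from martingale theory (cf.\ Garsia \cite{Garsia}) with the rescaling of a best constant, a device familiar from the $TT^*$ proof of the $L^2$ maximal theorem (cf.\ \cite{Tao}). We have not seen this combination elsewhere. Lemma~\ref{lem:bandlimited} is the classical Plancherel-P\'olya-Nikol'skii argument; see \cite[Chapter~1]{Triebel83}, and \cite{JMS} for its use in characterizations by local means. Measures on the set of scales also appear in Calzi \cite{Calzi}.

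\subsection{General notation}

The symbols $\lesssim$ and $\asymp$ hide constants that may depend on $A$, $\varphi$ and the exponents, but never on $f$, on the sequence $(g_j)$, or on points and scales. Lebesgue measure of $E \subset \R^d$ is written $|E|$, and $\widehat{g}(\xi) = \int g(x) e^{-2\pi i x \cdot \xi} \, dx$. We abbreviate $\| (g_j) \|_{L^p(\ell^q)} := \big\| \| (g_j(\cdot))_{j \in \Z} \|_{\ell^q} \big\|_{L^p}$, and use $L^p(L^q(\mu))$ in the same way for families indexed by a measure space $(\R,\mu)$. By \eqref{eq:support1}, the function $f \ast \varphi_s$ does not change when a polynomial is added to $f$, so we may work with $f \in \SC'(\R^d)$.

\section{Expansive matrices and convolution inequalities}

This section fixes the quasi-norm and proves the two convolution inequalities used later. The matrix $A$ is expansive and exponential throughout.

\subsection{Expansive matrices}\label{sec:expansive}

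By \cite[Lemma~2.2]{Bownik}, there are $\tau > 1$ and an open ellipsoid $\Omega$ centered at the origin with $|\Omega| = 1$ and $\Omega \subset \tau \Omega \subset A \Omega$. As in \cite{KVV1}, let $\rho_A(0) := 0$ and
\[
  \rho_A(x) := b^k \quad \text{for } x \in A^{k+1} \Omega \setminus A^k \Omega, \; k \in \Z,
\]
and set $\nu := 1 + \rho_A$. Since $\tau^k \Omega \subset A^k \Omega$ for $k \geq 0$, the even function $\nu$ grows at most polynomially, and we can fix $m \in \N$ with
\begin{equation}\label{eq:m}
  \Omega + \Omega \subset A^m \Omega
  \qquad \text{and} \qquad
  A^s \Omega \subset A^m \Omega, \quad |s| \leq 1.
\end{equation}
Applying $A^k$, $k \in \Z$, to these inclusions gives $\rho_A(x+y) \leq b^m \max\{\rho_A(x), \rho_A(y)\}$ and $\rho_A(x) \leq b^m \rho_A(A^s x)$ for $|s| \leq 1$. Hence
\begin{equation}\label{eq:nu}
  \nu(x+y) \leq b^{2m} \, \nu(A^s x) \, \nu(y), \quad x,y \in \R^d, \; |s| \leq 1.
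\end{equation}

\subsection{Averaging operators}

For $j \in \Z$ and measurable $g \geq 0$, define
\[
  E_j g(x) := b^j \int_{x + A^{-j} \Omega} g(y) \, dy .
\]
This is convolution with an even probability density. In particular, $E_j$ is a contraction on every $L^p$, $p \geq 1$, and $\int h \, E_j g = \int g \, E_j h$.

\begin{lemma}\label{lem:averages}
Let $p \in (1,\infty)$ and $q \in [1,\infty]$. For all measurable $g_j \geq 0$,
\[
  \| (E_j g_j) \|_{L^p(\ell^q)} \lesssim \| (g_j) \|_{L^p(\ell^q)} .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $q = 1$. Denote by $C_n$ the best constant for sequences with at most $n$ nonzero terms; then $C_n \leq n$. Take such a sequence, normalized so that $G := \sum_j g_j$ has $\| G \|_{L^p} = 1$, and put
\[
  S_j := \sum_{i \leq j} E_i g_i, \qquad S := \sum_{i \in \Z} E_i g_i, \qquad T := \sum_{i \in \Z} E_{i-m} g_i .
\]
Since $T = \sum_i E_i g_{i+m}$, we have $\| T \|_{L^p} \leq C_n$.

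If $y \in x + A^{-j} \Omega$ and $i \leq j$, then $y + A^{-i} \Omega \subset x + A^{m-i} \Omega$ by \eqref{eq:m}, and therefore $E_i g_i(y) \leq b^m E_{i-m} g_i(x)$. Summing over $i \leq j$ gives $S_j(y) \leq b^m T(x)$, so that
\[
  E_j(S_j^{p-1}) \leq (b^m T)^{p-1}, \quad j \in \Z .
\]
By convexity, $S_j^p - S_{j-1}^p \leq p \, S_j^{p-1} E_j g_j$. We sum over $j$, integrate, and use H\"older's inequality to get
\[
  \int S^p
  \leq p \sum_{j} \int S_j^{p-1} E_j g_j
  = p \sum_{j} \int g_j \, E_j(S_j^{p-1})
  \leq p \int G \, (b^m T)^{p-1}
  \leq p \, (b^m C_n)^{p-1} .
\]
Thus $C_n^p \leq p \, (b^m C_n)^{p-1}$, that is, $C_n \leq p \, b^{m(p-1)}$ for every $n$. Monotone convergence extends the bound to all sequences.

\medskip\noindent
\textbf{Step 2.} If $q \leq p$, use Jensen's inequality $(E_j g_j)^q \leq E_j(g_j^q)$ and apply Step~1 to $(g_j^q)$ with exponent $p/q$ (or Fubini's theorem, if $q = p$). If $q > p$, then the conjugate exponents satisfy $1 \leq q' < p' < \infty$, so the lemma holds for $(p',q')$. For $h_j \geq 0$ this gives
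\[
  \sum_j \int h_j \, E_j g_j = \sum_j \int g_j \, E_j h_j \lesssim \| (g_j) \|_{L^p(\ell^q)} \, \| (h_j) \|_{L^{p'}(\ell^{q'})},
\]
and the claim follows by taking the supremum over $\| (h_j) \|_{L^{p'}(\ell^{q'})} \leq 1$.
\end{proof}

\begin{corollary}\label{cor:kernel}
Let $p \in (1,\infty)$, $q \in [1,\infty]$ and $\lambda > 1$. Put $K := \nu^{-\lambda}$ and $K_j := b^j K(A^j \cdot)$. For all measurable $g_j \geq 0$,
\[
  \| (K_j \ast g_j) \|_{L^p(\ell^q)} \lesssim \| (g_j) \|_{L^p(\ell^q)} .
\]
\end{corollary}

\begin{proof}
The definition of $\rho_A$ gives $K \leq b^{\lambda} \sum_{k \geq 0} b^{-\lambda k} \mathds{1}_{A^k \Omega}$, and hence
\[
  K_j \ast g_j \leq b^{\lambda} \sum_{k \geq 0} b^{-(\lambda-1)k} E_{j-k} g_j .
\]
For each $k$, apply Lemma~\ref{lem:averages} to the shifted sequence $(g_{j+k})_j$. Then sum the geometric series.
\end{proof}

\subsection{Band-limited functions}

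A tempered distribution with compact Fourier support is a smooth function all of whose derivatives grow at most polynomially. Its product with a Schwartz function is therefore a Schwartz function.

\begin{lemma}\label{lem:bandlimited}
Let $g \in \SC'(\R^d)$ and $\eta \in \SC(\R^d)$ have Fourier support in a ball $D$ centered at the origin. Then, pointwise on $\R^d$,
\[
  |g \ast \eta|^r \leq
  \begin{cases}
    |2D|^{1-r} \; |g|^r \ast |\eta|^r, & \text{if } 0 < r \leq 1, \\
    \| \eta \|_{L^1}^{r-1} \; |g|^r \ast |\eta|, & \text{if } 1 < r < \infty .
  \end{cases}
\]
\end{lemma}

\begin{proof}
The second case is H\"older's inequality. For the first, fix $x$ and let $h := g \cdot \eta(x - \cdot)$. This is a Schwartz function with Fourier support in $2D$, so $\| h \|_{L^\infty} \leq \| \widehat{h} \|_{L^1} \leq |2D| \, \| h \|_{L^1}$. Consequently,
\[
  \| h \|_{L^1} \leq \| h \|_{L^\infty}^{1-r} \int |h|^r \leq \big( |2D| \, \| h \|_{L^1} \big)^{1-r} \int |h|^r .
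\]
As $\| h \|_{L^1}$ is finite, it follows that $|g \ast \eta(x)|^r \leq \| h \|_{L^1}^r \leq |2D|^{1-r} \int |h|^r$.
\end{proof}

\section{Maximal function characterizations}

This section contains the pointwise estimate and the proof of Theorem~\ref{thm:intro}. The function $\varphi \in \SC(\R^d)$ is assumed to satisfy \eqref{eq:support1} and \eqref{eq:support2}.

\subsection{A pointwise estimate}

In the next statement, the scales $s$ and $t$ vary independently of each other.

\begin{proposition}\label{prop:pointwise}
Let $\beta, r \in (0,\infty)$, $K := \nu^{-\beta r}$ and $K_j := b^j K(A^j \cdot)$. There is $N \in \N$ such that
\begin{equation}\label{eq:pointwise}
  \big( \DS{s} f \big)^r \lesssim \sum_{|\ell| \leq N} K_j \ast |f \ast \varphi_{t+\ell}|^r
\end{equation}
on $\R^d$, for all $f \in \SC'(\R^d)$, $j \in \Z$ and $s,t \in [j,j+1]$.
\end{proposition}

\begin{proof}
Since $(f \circ A^{-j}) \ast \varphi_s = (f \ast \varphi_{s+j}) \circ A^{-j}$, replacing $f$ by $f \circ A^{-j}$ reduces the claim to $j = 0$. So let $s,t \in [0,1]$.

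Note that $\widehat{\varphi_\sigma} = \widehat{\varphi}((A^*)^{-\sigma} \cdot)$. By \eqref{eq:support1}, the set $Q := \bigcup_{|\sigma| \leq 1} \supp \widehat{\varphi_\sigma}$ is compact and does not contain $0$. By \eqref{eq:support2} and compactness, there are $N \in \N$ and $c > 0$ with $\sum_{|k| \leq N} |\widehat{\varphi_k}|^2 \geq c$ on $Q$. As $\supp \widehat{\varphi_s} \subset (A^*)^t Q$, we get $\sum_{|k| \leq N} |\widehat{\varphi_{t+k}}|^2 \geq c$ on $\supp \widehat{\varphi_s}$. For $|\ell| \leq N$, we can therefore define $\eta_\ell$ by
\[
  \widehat{\eta_\ell} := \frac{\widehat{\varphi_s} \; \overline{\widehat{\varphi_{t+\ell}}}}{\sum_{|k| \leq N} |\widehat{\varphi_{t+k}}|^2}
  \quad \text{(zero outside } \supp \widehat{\varphi_s}),
  \qquad \text{so that} \qquad
  \varphi_s = \sum_{|\ell| \leq N} \varphi_{t+\ell} \ast \eta_\ell .
\]
The functions $\widehat{\eta_\ell}$ are smooth and supported in $Q$, and by the quotient rule each of their derivatives is bounded uniformly in $s,t$. Thus the $\eta_\ell$ stay in a bounded subset of $\SC(\R^d)$. In particular, $\| \eta_\ell \|_{L^1} \lesssim 1$ and $|\eta_\ell|^{\min\{1,r\}} \lesssim K$.

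The Fourier supports of $f \ast \varphi_{t+\ell}$ and $\eta_\ell$ lie in one fixed ball, so Lemma~\ref{lem:bandlimited} yields
\[
  |f \ast \varphi_s(x+z)|^r \lesssim \sum_{|\ell| \leq N} \int_{\R^d} |f \ast \varphi_{t+\ell}(y)|^r \, K(x+z-y) \, dy .
\]
By \eqref{eq:nu}, we have $K(x+z-y) \lesssim \nu(A^s z)^{\beta r} K(x-y)$. Dividing by $\nu(A^s z)^{\beta r}$ and taking the supremum over $z$ proves \eqref{eq:pointwise}.
\end{proof}

\subsection{Function spaces}

For $f \in \SC'(\R^d)$, $s \in \R$ and $j \in \Z$, write
\[
  u_s := b^{\alpha s} |f \ast \varphi_s|, \qquad
  u_s^* := b^{\alpha s} \DS{s} f, \qquad
  U_j := \sup_{s \in [j,j+1)} u_s^* .
\]
The function $(x,s) \mapsto u_s(x)$ is continuous, and $u_s^*(x) = \sup_z \nu(z)^{-\beta} u_s(x + A^{-s} z)$. Hence $(x,s) \mapsto u_s^*(x)$ and each $U_j$ are lower semicontinuous, and thus measurable.

\begin{theorem}\label{thm:main}
Let $p \in (0,\infty)$, $q \in (0,\infty]$, $\alpha \in \R$ and $\beta > \max\{1/p,1/q\}$. Let $\mu$ be either Lebesgue measure on $\R$ or counting measure on $\Z \subset \R$. Then, for all $f \in \SC'(\R^d)$,
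\begin{equation}\label{eq:chain}
  \| (u_s) \|_{L^p(L^q(\mu))}
  \leq \| (u_s^*) \|_{L^p(L^q(\mu))}
  \leq \| (U_j) \|_{L^p(\ell^q)}
  \lesssim \| (u_s) \|_{L^p(L^q(\mu))} .
\end{equation}
\end{theorem}

\begin{proof}
The measure $\mu$ is invariant under integer translations and gives mass one to each interval $I_j := [j,j+1)$. Since $u_s \leq u_s^* \leq U_j$ for $s \in I_j$, the first two inequalities follow.

For the third, choose $r$ with $1/\beta < r < \min\{p,q\}$, and put $V_j(x) := \| t \mapsto u_t(x) \|_{L^q(I_j,\mu)}$. We have $b^{\alpha s} \asymp b^{\alpha(t+\ell)}$ for $s,t \in I_j$ and $|\ell| \leq N$. So Proposition~\ref{prop:pointwise} gives
\[
  U_j^r \lesssim \sum_{|\ell| \leq N} K_j \ast u_{t+\ell}^r \qquad \text{for every } t \in I_j .
\]
Integrate this over $t \in I_j$ with respect to $\mu$. H\"older's inequality shows $\int_{I_j} u_{t+\ell}^r \, d\mu(t) \leq V_{j+\ell}^r$, and hence
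\[
  U_j^r \lesssim \sum_{|\ell| \leq N} K_j \ast V_{j+\ell}^r .
\]
Since $p/r$, $q/r$ and $\lambda := \beta r$ all exceed $1$, Corollary~\ref{cor:kernel} applies and yields
\[
  \| (U_j) \|_{L^p(\ell^q)}^r
  = \| (U_j^r) \|_{L^{p/r}(\ell^{q/r})}
  \lesssim \| (V_j^r) \|_{L^{p/r}(\ell^{q/r})}
  = \| (u_s) \|_{L^p(L^q(\mu))}^r . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By \eqref{eq:chain}, both $\| (u_s) \|_{L^p(L^q(\mu))}$ and $\| (u_s^*) \|_{L^p(L^q(\mu))}$ are equivalent to $\| (U_j) \|_{L^p(\ell^q)}$, which does not depend on $\mu$. For counting measure, they are the first and the third quantity in Theorem~\ref{thm:intro}. For Lebesgue measure, $\| (u_s^*) \|_{L^p(L^q(\mu))}$ is the second.
\end{proof}

\begin{remark}
The argument gives somewhat more than Theorem~\ref{thm:intro}.
\begin{enumerate}[(a)]
  \item By \eqref{eq:chain}, the continuous characterization also holds with $|f \ast \varphi_s|$ in place of $\DS{s} f$, and the discrete one with a supremum over $s \in [j,j+1)$. Such a supremum over neighboring scales is handled by a further argument in \cite[Section~5.4]{KVV1}.

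  \item If all scales are restricted to integers, the proof works for every expansive matrix, exponential or not. This recovers the discrete characterization in \cite[Remark~3.6]{KVV1}.

  \item Let $\psi \in \SC(\R^d)$ also satisfy \eqref{eq:support1} and \eqref{eq:support2}. Defining $Q$ from $\psi$ and replacing $\varphi_s$ by $\psi_s$ in the proof of Proposition~\ref{prop:pointwise} gives \eqref{eq:pointwise} with $\psi^{\ast\ast}_{s,\beta} f$ on the left. The proof of Theorem~\ref{thm:main} then shows that $\| \cdot \|_{\TL}$ is independent of $\varphi$ up to equivalence, which is \cite[Corollary~3.7]{BH}.
\end{enumerate}
\end{remark}

\end{document}
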